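# The stability balloon of the damped Nikolaevskiy equation near onset

Claude

*Autonomous unpublished manuscript*

**Abstract.** Formal asymptotics predicts that the damped Nikolaevskiy equation has stable rolls only if the damping $\nu$ exceeds about twice the supercriticality $r$. We solve this stability problem rigorously for all sufficiently small $r$ and $\nu$, with no assumption on their relative size. The critical damping is an analytic function of $r^{1/4}$,
$$\nu_c=2r-\tfrac23r^{5/4}+\tfrac{41}{24}r^{3/2}+O(r^{7/4}),$$
so stable rolls survive below the predicted threshold. The fractional correction comes from the slow relaxation of the roll amplitude, which is a singular perturbation of the leading-order problem. As the damping increases from zero, the stable wavenumbers form exactly zero, one, two and finally one interval, and we locate all three transitions. Below $\nu_c$, and in particular without damping, every zero-mean steady state of period less than a constant times $r^{-1/4}$ is unstable.

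## I. Introduction

The Nikolaevskiy equation, introduced as a model of seismic waves [1], couples a finite-wavenumber instability to a neutral large-scale mode. Tribelsky and Velarde [2] showed by perturbation methods that this coupling destabilizes every roll pattern at onset, and Matthews and Cox [3] derived the corresponding amplitude equations. To see how ordered patterns return when the large-scale mode is damped, one may study
$$u_t+uu_x=-\partial_x^2\left[ru-(1+\partial_x^2)^2u\right]-\nu(1+\partial_x^2)^2u,\qquad \nu\ge0. \tag{1}$$

Tribelsky [4], using a different damping term, found a wedge of stable rolls near the critical wavenumber. Cox and Matthews [5] studied (1) numerically and in three separate asymptotic scalings. They placed the tip of the wedge at $\nu\approx8.445r$, and found that an oscillatory instability divides the stable band when $\nu^2<8\sqrt3\,r^{3/2}$. Their principal finding was a further region of stable rolls, next to the left-hand marginal curve, which persists down to $\nu\sim2r$.

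These analyses are formal. Rigorous Bloch-wave reductions are available for the Swift–Hohenberg equation [6] and for certain systems with a conservation law [7,8], and our reduction is of the same kind. For (1) with $\nu=0$, Konev, Vyazanitsyn and Knyazev [9] recently gave a computer-assisted proof of instability for a family of rolls with wavenumbers in $[0.9,1.1]$ and $0.25\le r\le4$. We know of no proof that covers onset or weak damping.

In this paper we replace the separate scalings by one exact cubic dispersion relation, valid throughout a neighborhood of $r=\nu=0$. It proves the leading-order thresholds of [2,4,5] and shows that no pocket of stable rolls lies between the scalings. It also yields corrections to the thresholds, two of which involve fractional powers that the earlier expansions do not contain.

Section II states the result. Section III constructs the rolls and Section IV derives the dispersion relation. Section V analyzes it, proceeding from stronger to weaker damping.

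## II. The damped Nikolaevskiy equation

The linear part of (1) multiplies $e^{iKx}$ by
$$\lambda(K)=rK^2-(K^2+\nu)(1-K^2)^2 .$$
For small $r>0$ there is a roll $\bar u=2a\sin kx+O(a^2)$, with $a>0$, for each $k>0$ with $\lambda(k)>0$. We consider disturbances $e^{\sigma t+ipx}$ times a function of period $2\pi/k$, with $|p|\le k/2$.

A roll is *unstable* if some eigenvalue has $\operatorname{Re}\sigma>0$. It is *stable* if the translation eigenvalue $\sigma=0$ at $p=0$ is simple, all other eigenvalues have negative real part, and $\operatorname{Re}\sigma\le-cp^2$ for some $c>0$. Otherwise it is *marginal*.

**Theorem.** *There are constants $r_0,\nu_0>0$ and functions $\nu_c(r)<\nu_1(r)<\nu_2(r)<\nu_0$ such that the following hold for $0<r\le r_0$ and $0\le\nu\le\nu_0$.*

*(i) If $\nu<\nu_c$, every roll is unstable. If $\nu=\nu_c$, one roll is marginal and the rest are unstable.*

*(ii) The stable wavenumbers form one open interval if $\nu_c<\nu\le\nu_1$, two disjoint open intervals if $\nu_1<\nu\le\nu_2$, and one open interval if $\nu>\nu_2$.*

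*(iii) The function $\nu_c$ is analytic in $r^{1/4}$, and*
$$\nu_c=2r-\tfrac23r^{5/4}+\tfrac{41}{24}r^{3/2}+O(r^{7/4}), \tag{2}$$
$$\nu_1=\mu_1r+O(r^2), \tag{3}$$
$$\nu_2=192^{1/4}r^{3/4}-(5/3)^{1/2}192^{1/8}r^{7/8}+O(r). \tag{4}$$
*Here $\mu_1\in(8,9)$ is the root of equation (25).*

*(iv) The marginal roll at $\nu=\nu_c$ has $k=1-\frac12r^{1/2}-\frac7{72}r+O(r^{5/4})$ and $a\sim2r^{3/4}$. Its diffusion coefficient for long-wave phase disturbances vanishes, and it has eigenvalues $\pm i\omega$ at a nonzero Bloch wavenumber, where*
$$|p|\sim r^{5/8}/\sqrt6,\qquad \omega\sim\tfrac{\sqrt2}{3}r^{5/4}.$$

The conclusions carry over to the nonlinear problem in a periodic box of $N$ wavelengths, by standard parabolic theory [10, Ch. 5]. The spectrum there is the union of the Bloch spectra at $p\in(k/N)\mathbb Z$. For a stable roll it consists of a simple zero and eigenvalues with negative real part, so the circle of translates is asymptotically stable in $H^1$ for every $N$. An unstable roll has growing modes on an interval of $p$. It therefore has a nontrivial unstable manifold, and is orbitally unstable, for all large $N$.

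## III. Roll solutions

We write
$$k=1+h,\qquad A=a^2,\qquad L=p^2,\qquad \epsilon=\sqrt r .$$
We give $h,a,p$ weight one and $\nu,\sigma,A,L$ weight two. The symbol $O_j$ denotes a convergent power series all of whose terms have weight at least $j$. Such remainders may be differentiated.

Put $\bar u=-i\sum_n b_ne^{inkx}$, with real $b_{-n}=-b_n$ and $b_1=a$. The steady equation is
$$\lambda(nk)\,b_n=\frac{nk}{2}\sum_m b_mb_{n-m}. \tag{5}$$
The analytic implicit function theorem, applied in $H^6$ as a function of $kx$, solves the equations with $n\ge2$ for small $(a,h,r,\nu)$. A shift by half a period shows that $b_n$ has parity $(-1)^n$ in $a$. We have $b_2=kA/\lambda(2k)+O(A^2)$, and the higher harmonics are $O(a^3)$.

The equation with $n=1$ becomes $\lambda(k)=-kb_2+O(A^2)$. Since $\lambda(2)=-36$ at $r=\nu=0$, its solution is
$$r=R_0+A\left(\tfrac1{36}+O_1\right),\qquad R_0=(1+\nu/k^2)(1-k^2)^2=4h^2+4h^3+O_4 . \tag{6}$$
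Equivalently,
$$A=(r-R_0)\,W(r,h,\nu),\qquad W\text{ analytic},\quad W(0)=36. \tag{7}$$
Thus there is one roll with $a>0$ for each $h$ in the interval where $R_0<r$. On that interval $A\le37r$ and $h^2\le r$.

These rolls account for all steady states up to a large period, whatever their amplitude.

**Lemma 1.** *There is $c_*>0$ such that, for small $r>0$ and $\nu\ge0$, every nonzero steady state with zero mean and period at most $c_*r^{-1/4}$ is a translate of a roll.*

*Proof.* Let the period be $2\pi/\kappa$, and let $u_K$, $K\in\kappa\mathbb Z$, be the Fourier coefficients. Multiplying the equation by $u$ gives $\sum\lambda(K)|u_K|^2=0$. Hence some lattice point $k>0$ has $\lambda(k)\ge0$, which implies $|k-1|\le\epsilon$ and $\lambda(k)\le2r$.

Every lattice point other than $0,\pm k$ is at distance at least $\kappa/2$ from $\{0,\pm1\}$. At these points $-\lambda(K)\ge\frac12K^2(1-K^2)^2\ge c\kappa^2$, and the sum of $(1+K^2)/|\lambda(K)|$ over them is at most $C\kappa^{-2}$.

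After a translation, $u=2a\sin kx+v$, where $a\ge0$ and $v$ has no components at $0,\pm k$. Then
$$\sum|\lambda(K)||v_K|^2\le4ra^2,\qquad \sum(1+|K|)|v_K|\le C\epsilon a/\kappa ,$$
the second bound following from the first by Cauchy–Schwarz. In particular $a>0$, $|u_{2k}|\le C\epsilon a$ and $|(u^2)_{2k}|\ge a^2/2$. The equation $\lambda(2k)u_{2k}=ik(u^2)_{2k}$ now gives $a\le C\epsilon$, and so $\|u_x\|_\infty\le C\epsilon$.

Let $\tilde u$ be the solution of (5) for $n\ge2$ with the same $(a,k,r,\nu)$. The difference $z=u-\tilde u$ has no components at $0,\pm k$. Subtracting the equations and multiplying by $z$ gives
$$c\kappa^2\|z\|_2^2\le\tfrac14\|(u+\tilde u)_x\|_\infty\|z\|_2^2\le C\epsilon\|z\|_2^2 .$$
Since $\kappa^2\ge4\pi^2\epsilon/c_*^2$, we have $z=0$ if $c_*$ is small. The remaining Fourier equation is (6). ∎

For $\nu>0$ every periodic steady state has zero mean. The zero solution is unstable for $r>0$. Part (i) of the Theorem therefore applies to every steady state of period at most $c_*r^{-1/4}$, with zero mean imposed when $\nu=0$.

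## IV. Secondary stability of rolls: the dispersion relation

With $K_n=nk+p$, a disturbance $e^{\sigma t}\sum v_ne^{iK_nx}$ satisfies the real system
$$\left(\sigma-\lambda(K_n)\right)v_n+K_n\sum_m b_{n-m}v_m=0. \tag{8}$$
In this section $A,h,\nu$ are independent parameters, and $r$ is given by (6).

We first introduce three functions that describe the limit of zero amplitude. With $\lambda$ evaluated at $r=R_0$, Taylor expansion gives
$$\begin{aligned}
d_0&=-\lambda(p)=\nu+L(1+O_2),\\
d_1&=-\tfrac12[\lambda(k+p)+\lambda(k-p)]=L(4+36h+O_2),\\
w&=-[\lambda(k+p)-\lambda(k-p)]/(2p)=8h+28h^2+12L+O_3 .
\end{aligned} \tag{9}$$
The value $w_0$ of $w$ at $L=0$ vanishes when $h=0$, so $w_0=8h(1+O_1)$.

**Lemma 2.** *Fix a sufficiently small $p_0>0$, and let $A$, $h$ and $\nu\ge0$ be small. For $p_0\le|p|\le k/2$, all eigenvalues satisfy $\operatorname{Re}\sigma\le-c<0$. For $|p|\le p_0$, the eigenvalues with $\operatorname{Re}\sigma\ge-1$ are, with multiplicity, the roots of*
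$$P(\sigma)=(\sigma+d_0)\left[(\sigma+d_1)(\sigma+d_1+\gamma)-Lw^2\right]+AL\,(e_0+e_1\sigma+e_2\sigma^2). \tag{10}$$
*Here $\gamma(A,h,\nu)$ and $e_j(A,L,h,\nu)$ are real analytic, and*
$$\gamma=A\left(\tfrac1{18}+O_1\right),\qquad e_0=-16h-72h^2-16L+\tfrac{11}{27}A+O_3,\qquad e_1=2+O_1. \tag{11}$$

*Proof.* Integration by parts bounds the real part of the quadratic form of the linearized operator by $\sum(\lambda(K_n)+C|a|)|v_n|^2$. For $p_0\le|p|\le k/2$, all $K_n$ stay away from $0,\pm1$, and the first assertion follows.

For $|p|\le p_0$, the same bound shows that the block of (8) with $|n|\ge2$ has a uniformly bounded inverse on $\operatorname{Re}\sigma\ge-1$. Eliminating this block leaves a $3\times3$ analytic matrix $N$ acting on $(v_1,v_0,v_{-1})$. Since $N-\sigma I$ is uniformly small, the eigenvalues in this half-plane are the small zeros of $\Delta=\det N$.

Reflection gives $N_{-n,-m}(p)=N_{nm}(-p)$, and $N_{nm}$ has parity $(-1)^{n-m}$ in $a$. Hence $\Delta$ is analytic in $(\sigma,A,L,h,\nu)$. At order $a^2$, the only contribution of the eliminated modes is the passage from $v_{\pm1}$ to $v_{\pm2}$ and back. The coupling terms in row $0$ all contain the factor $K_0=p$. Therefore
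$$\begin{aligned}
N_{11}&=\sigma-\lambda(k+p)+Ag+O(A^2), & g&=\frac{(k+p)(2k+p)}{\sigma-\lambda(2k+p)},\\
N_{1,-1}&=(k+p)b_2+O(A^2), & N_{10}&=(k+p)a+O(a^3),\\
N_{01}&=-pa+O(pa^3), & N_{00}&=\sigma-\lambda(p)+O(pa^4).
\end{aligned}$$

At the origin $\lambda'(2)=-132$, so $g=\frac1{18}$ and $\partial_pg=-\frac{13}{108}$ there. From (6),
$$\lambda(k)=\tfrac{A}{36}+O_3,\qquad b_2=-\tfrac{A}{36}+O_3,\qquad \lambda'(k)=-8h-28h^2+\tfrac{A}{18}+O_3 .$$
Also $\lambda''(k)=-8+O_1$ and $\lambda'''(k)=-72+O_1$.

Now set $v_{\pm1}=\phi\pm\chi$ and $v_0=f$, so that $\phi$, $\chi$ and $f$ are the phase, amplitude and large-scale disturbances. In the variables $(\phi,\chi,f)$ the matrix is
$$\begin{pmatrix}
\sigma+4L+O_3 & p(8h+O_2) & a(k+O_2)\\[2pt]
p\left(8h+28h^2+12L-\frac{11}{54}A+O_3\right) & \sigma+4L+\frac{A}{18}+O_3 & pa(1+O_2)\\[2pt]
O_4 & -2pa(1+O_2) & \sigma+\nu+L+O_4
\end{pmatrix},$$
where $\frac{11}{54}=\frac1{18}+\frac{13}{108}+\frac1{36}$. Expanding along the last row,
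$$\begin{aligned}
\Delta={}&(\sigma+\nu+L)\left[(\sigma+4L)\left(\sigma+4L+\tfrac{A}{18}\right)-64h^2L\right]\\
&+AL\left(2\sigma-16h-72h^2-16L+\tfrac{11}{27}A\right)+O_7 .
\end{aligned} \tag{12}$$

The Weierstrass preparation theorem gives $\Delta=UP$, with $U$ nonvanishing and $P$ a real monic cubic in $\sigma$. We can identify $P$ exactly in two cases.

When $A=0$, the matrix $N$ is diagonal, so $U=1$ and $P=(\sigma+d_0)[(\sigma+d_1)^2-Lw^2]$.

When $L=0$, the matrix is triangular in the variables $(\phi,\chi,f)$. Its last diagonal entry is exactly $\sigma+\nu$. Its first vanishes at $\sigma=0$, because of the translation mode $v_n=nb_n$. Its second has a simple zero $-\gamma$, with $\gamma$ as in (11). Hence $P=\sigma(\sigma+\nu)(\sigma+\gamma)$.

The first term of (10) agrees with $P$ in both cases. The difference is therefore divisible by $AL$, and it has degree at most two in $\sigma$. This proves (10). Finally, $U=1+O_2$ and $\Delta=O_5$, so $P=\Delta+O_7$. Comparison with (12) gives $e_0$ and $e_1$. ∎

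Write $P=\sigma^3+c_2\sigma^2+c_1\sigma+c_0$. By (9) and (11), $c_2>0$. The other two Routh–Hurwitz quantities are $M=c_0/L$ and $H=c_1c_2-c_0$. From (10),
$$M=d_0\left[(d_1/L)(d_1+\gamma)-w^2\right]+Ae_0, \tag{13}$$
$$H=(2d_1+\gamma)\left[(d_0+d_1)(d_0+d_1+\gamma)-Lw^2\right]+AL\left[e_1(d_0+2d_1+\gamma)+e_2c_1-e_0\right]. \tag{14}$$
In particular,
$$\frac HL=\frac{\nu\gamma(\nu+\gamma)}{L}+G, \tag{15}$$
with $G$ analytic. Substituting (9) and (11), we obtain
$$M=-16Ah+(\nu+L)\left(16L+\tfrac29A-64h^2\right)+A\left(\tfrac{11}{27}A-16L-72h^2\right)+O_5, \tag{16}$$
$$G=16Ah+8(\nu+5L)^2+3\nu A+L\left(\tfrac{677}{18}A-512h^2\right)+A\left(\tfrac{616}{9}h^2-\tfrac{91}{324}A\right)+O_5. \tag{17}$$
Since $G_{LL}=400+O_1$, the function $H/L$ is strictly convex in $L$.

Define
$$\mathcal M=\min_{0\le L\le p_0^2}M,\qquad \mathcal H=\inf_{0<L\le p_0^2}H/L .$$
For $\nu>0$ the infimum is attained, by (15), and the root that vanishes at $L=0$ is $\sigma=-LM(0)/(\nu\gamma)+O(L^2)$. Here and below, $M(0)$ and $G(0)$ denote values at $L=0$. The Routh–Hurwitz criterion now gives the test that we use throughout:

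*A roll is unstable if and only if $\mathcal M<0$ or $\mathcal H<0$. For $\nu>0$, it is stable if and only if $\mathcal M>0$ and $\mathcal H>0$.*

## V. Secondary stability of rolls: the stability balloon

We now prove the Theorem. The parameters are divided at $\nu=\mu_*r$. We first choose $\mu_*\ge10$ large and $\nu_0$ small, and then choose $r_0$ small. The rescaled variables $q$ and $y$ are defined afresh in each subsection.

### A. Strong and intermediate damping: $\mu_*r\le\nu\le\nu_0$

Fix $r$ and $\nu$, and let primes denote $h$-derivatives along the roll family. By (7),
$$A'=-288h(1+o(1))+O(A),\qquad A''=-288+o(1),$$
where $o(1)$ is small with $r_0$ and $\nu_0$. It follows that
$$(1/A)''\ge D:=A^{-2}+A'^2A^{-3}. \tag{18}$$

*Monotonic instability.* By (16), $M_L=32L+16\nu+O(r)+O((\nu+L)^{3/2})>0$. Hence $\mathcal M=M(0)$. Equation (13) gives
$$\mathcal M/A=F(A,h,\nu)-\nu w_0^2/A,$$
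with $F$ analytic, so that $F''$ is bounded. We also have $(w_0^2)''=128+o(1)$ and $-(w_0^2)'A'\ge-C|h|A$. Together with (18), these give $(w_0^2/A)''\ge100/A$. Thus
$$(\mathcal M/A)''\le C-\tfrac{100}{37}\mu_*<0 .$$

The function $\mathcal M/A$ is therefore strictly concave. It tends to $-\infty$ at both ends of the existence interval, and at $h=0$ it equals $\frac29\nu+\frac{11}{27}A+O_3>0$. So $\mathcal M>0$ on a single open interval $I$.

*Oscillatory instability.* Introduce the small quantities
$$\tau=\sqrt{A/\nu},\qquad \xi=h/\sqrt\nu,\qquad \zeta=\sqrt\nu,$$
and put $L=\nu\tau y$. Equations (15) and (17) become
$$\frac HL=16Ah+\nu^2\left\{\hat G+\tau\left[\frac1{18y}+80y+O(\tau+\xi^2+\zeta)\right]\right\},$$
where $\hat G=8+O(\tau^2+\zeta)$ does not depend on $y$. Both $\hat G$ and the square bracket are analytic in the new variables.

The bracket has a nondegenerate minimum near $y=1440^{-1/2}$. By convexity in $L$, this is the global minimum. The implicit function theorem then gives
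$$\mathcal H=16Ah+\nu^2\psi(\tau,\xi,\zeta),\qquad \psi=8+\tfrac43\sqrt{10}\,\tau+O(\tau^2+\xi^2+\zeta), \tag{19}$$
with $\psi$ analytic. We may assume that $7<\psi<9$.

Since $\tau'=\tau A'/(2A)$ and $\xi'=\tau A^{-1/2}$,
$$|\psi'|\le C\tau\left(|A'|/A+A^{-1/2}\right),\qquad |\psi''|\le C\tau\left(A^{-1}+A'^2A^{-2}\right).$$
With (18), these bounds give $(\psi/A)''\ge(7-C\tau)D>0$. Hence $\mathcal H/A=16h+\nu^2\psi/A$ is strictly convex, and it tends to $+\infty$ at both ends of the existence interval. The set $J$ on which $\mathcal H\le0$ is therefore empty, a point, or a compact interval.

On $J$ we have $-16Ah\ge7\nu^2$. By (13), it follows that $\mathcal M=-16Ah+O(\nu r)>0$ there, so $J\subset I$. The stable set $I\setminus J$ thus consists of one interval if $J$ is empty, and of two intervals otherwise.

*The threshold $\nu_2$.* Put $h=\epsilon q$. Then $16Ah=r^{3/2}[576q(1-4q^2)+o(1)]$, and the cubic has minimum $-64\sqrt3$ on $[-\frac12,\frac12]$, at $q=-1/\sqrt{12}$. Because $81<64\sqrt3<112$, equation (19) shows that $J$ is nonempty for $\nu\le3r^{3/4}$ and empty for $\nu\ge4r^{3/4}$.

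In the remaining range write $\nu=\beta r^{3/4}$. The set $J$ is then confined to a fixed compact subset of $-\frac12<q<0$. On this subset
$$r^{-3/2}\mathcal H=576q(1-4q^2)+8\beta^2+8\sqrt{10}\,r^{1/8}\beta^{3/2}\sqrt{1-4q^2}+O(r^{1/4}),$$
analytically in $(q,\beta,r^{1/8})$. The right-hand side increases with $\beta$ and has a nondegenerate minimum in $q$. That minimum vanishes at the unique value
$$\beta=\beta_0-\sqrt{5\beta_0/3}\;r^{1/8}+O(r^{1/4}),\qquad \beta_0^2=8\sqrt3 .$$
Hence $J$ is nonempty exactly when $\nu\le\nu_2$, with $\nu_2$ given by (4).

### B. Weak damping: $0\le\nu\le\mu_*r$

Write $\nu=\mu r$ and $L=\ell r$. At $\ell=1$, equations (15)–(17) give
$$M=-16Ah+O(r^2),\qquad H/L=16Ah+O(r^2).$$
A roll is therefore unstable unless $|Ah|\le C_1r^2$. By (6), every remaining roll lies in one of three windows:
$$|h|\le C_2r;\qquad h\approx-\tfrac12\epsilon,\ \ A\le C_2\epsilon^3;\qquad h\approx\tfrac12\epsilon,\ \ A\le C_2\epsilon^3 .$$
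We take $C_2$ large enough for the windows to contain the stability boundaries found below.

In these windows $M$ and $G$ are both at least $16L^2-C(rL+r^2+L^{5/2})$. They are thus positive for $C_3r\le L\le p_0^2$, and only the compact range $0\le\ell\le C_3$ needs attention.

In the two outer windows put $A=\epsilon^3\alpha$. Equation (6) determines $h$ analytically in $(\alpha,\mu,\epsilon)$, and
$$r^{-2}M=\mp8\alpha+16(\mu+\ell)(\ell-1)+O(\epsilon), \tag{20}$$
$$r^{-2}G=\pm8\alpha+8(\mu+5\ell)^2-128\ell+O(\epsilon). \tag{21}$$
The upper signs apply on the right. There $M<0$ at $\ell=\frac12$, so every roll in the right-hand window is unstable.

#### 1. Central corner

Put $h=rq$, so that $A=36r+O(r^2)$. Then
$$r^{-2}M=F_1-576q+O(r),\qquad r^{-2}H/L=F_2+576q+O(r+r/\ell), \tag{22}$$
where
$$F_1=16\ell^2+(16\mu-568)\ell+8\mu+528, \tag{23}$$
$$F_2=\frac{2\mu(\mu+2)}{\ell}+200\ell^2+(80\mu+1354)\ell+8\mu^2+108\mu-364. \tag{24}$$
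The error bounds also hold for derivatives in $q$ and $\mu$. These leading terms reproduce the two stability boundaries obtained formally in [5].

Both $F_1$ and $F_2$ increase with $\mu$. At $\mu=8$,
$$F_1|_{\ell=14}+F_2|_{\ell=1/4}=-2432+2163<0 .$$
So for $0\le\mu\le8$ one of $\mathcal M,\mathcal H$ is negative, whatever the value of $q$.

For $\mu\ge8$, the term in $1/\ell$ makes $H$ positive when $\ell$ is below a fixed $\ell_0>0$. Thus $H/L$ need only be considered on $[\ell_0,C_3]$, where it increases strictly with $q$ and $\mu$. Similarly, $M$ decreases strictly with $q$ and increases strictly with $\mu$. The stable rolls are therefore those with $q_H<q<q_s$, where $q_s-q_H$ is continuous and strictly increasing in $\mu$, and
$$576(q_s-q_H)=\min_\ell F_1+\min_\ell F_2+O(r).$$

At $\mu=9$ we have $\min F_1=-2209$ and $\min F_2\ge1256+2\sqrt{198\cdot2074}>2536$. The equation
$$\min_{\ell\ge0}F_1+\min_{\ell>0}F_2=0 \tag{25}$$
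thus has exactly one root $\mu_1$, which lies in $(8,9)$. (Its numerical value is given in [5] as $8.445$.) The left-hand side of (25) has slope at least $8$ in $\mu$. Hence the central window contains one stable interval if $\nu>\nu_1=\mu_1r+O(r^2)$, and no stable roll otherwise.

#### 2. Left-hand corner

Adding (20) and (21) at a fixed $\ell>0$, and using $\gamma/r=O(\epsilon)$, we find
$$r^{-2}(M+H/L)=216\ell^2+(96\mu-144)\ell+8\mu(\mu-2)+O(\epsilon).$$
At $\ell=\frac1{20}$ the polynomial is negative for $\mu=0$ and for $\mu=\frac74$. It is convex in $\mu$, so every roll in this window is unstable for $0\le\mu\le\frac74$.

Now let $\frac74\le\mu\le\mu_*$. By (20), $M$ increases with $\ell$, so $\mathcal M$ has the sign of $M(0)$. It is positive exactly when $\alpha>\alpha_s$, where $\alpha_s=2\mu+O(\epsilon)$ is analytic in $(\mu,\epsilon)$. We may therefore restrict attention to $1\le\alpha\le C_2$.

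To locate the threshold accurately, we need one more order at $L=0$. Equations (6), (9) and (11) give
$$\begin{aligned}
h&=-\tfrac12\epsilon-\left(\tfrac18-\tfrac{\alpha}{144}\right)\epsilon^2+O(\epsilon^3),\\
w_0^2&=16\epsilon^2-\left(48+\tfrac49\alpha\right)\epsilon^3+O(\epsilon^4),\\
e_0|_{L=0}&=8\epsilon-\left(16+\tfrac19\alpha\right)\epsilon^2+O(\epsilon^3).
\end{aligned} \tag{26}$$
From (13) and (14),
$$M(0)=\nu\left[(4+O_1)\gamma-w_0^2\right]+Ae_0,$$
$$G(0)=(8+72h+O_2)\,\nu(\nu+\gamma)+\gamma\left[(5+O_1)(2\nu+\gamma)-w_0^2\right]+A\left[e_1(\nu+\gamma)+e_2\nu\gamma-e_0\right].$$
Substitution yields
$$r^{-2}M(0)=8\alpha-16\mu+\epsilon M_1+O(\epsilon^2),\qquad M_1=48\mu+\tfrac23\alpha\mu-16\alpha-\tfrac19\alpha^2, \tag{27}$$
$$r^{-2}G(0)=8\mu^2-8\alpha+\epsilon G_1+O(\epsilon^2),\qquad G_1=-36\mu^2+3\alpha\mu+\tfrac{136}9\alpha+\tfrac19\alpha^2. \tag{28}$$

The first term of (15), divided by $r^2$, is of order $\epsilon/\ell$. It balances the term of $G$ that is linear in $\ell$ when $\ell$ is of order $\epsilon^{1/2}$. We accordingly put $\theta=\epsilon^{1/2}=r^{1/4}$ and $\ell=\theta y$, and obtain
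$$r^{-2}H/L=r^{-2}G(0)+\theta\left[\frac{\alpha\mu^2}{18y}+16(5\mu-8)y+200\,\theta y^2+O(\theta^2)\right].$$
The bracket is analytic in $(y,\alpha,\mu,\theta)$. Since $5\mu-8\ge\frac34$, it has a nondegenerate minimum at $y=y_0+O(\theta)$, where
$$y_0^2=\frac{\alpha\mu^2}{288(5\mu-8)} .$$
By convexity this is again the global minimum. Thus $r^{-2}\mathcal H$ is analytic in $(\alpha,\mu,\theta)$, and
$$r^{-2}\mathcal H=8\mu^2-8\alpha+\tfrac43\theta\mu\sqrt{2\alpha(5\mu-8)}+\theta^2\left(G_1+200y_0^2\right)+O(\theta^3). \tag{29}$$

The right-hand side decreases strictly with $\alpha$. It is positive exactly when $\alpha<\alpha_H$, where $\alpha_H=\mu^2+O(\theta)$ is analytic. The stable rolls are therefore those with $\alpha_s<\alpha<\alpha_H$. The difference $\alpha_H-\alpha_s=\mu(\mu-2)+O(\theta)$ increases strictly with $\mu$, and has a single zero $\mu_c(\theta)$. This zero is analytic in $\theta$, with $\mu_c(0)=2$. For $\mu<\mu_c$ every roll in the window is unstable, and for $\mu=\mu_c$ exactly one is marginal.

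At $\mu=\mu_c$ and $\alpha=\alpha_s$, both (27) and (29) vanish. At $(\alpha,\mu)=(4,2)$ we have
$$M_1=\tfrac{320}9,\qquad G_1=-\tfrac{520}9,\qquad y_0=\tfrac16 .$$
Adding (27) and (29), and using $\alpha_s=2\mu+O(\theta^2)$, gives
$$8\mu(\mu-2)+\tfrac83\,\theta\,\mu^{3/2}(5\mu-8)^{1/2}-\tfrac{50}3\theta^2=O(\theta^3).$$
Set $\mu=2+z_1\theta+z_2\theta^2+\cdots$. The first two orders are
$$16z_1+\tfrac{32}3=0,\qquad 16z_2+8z_1^2+\tfrac{64}3z_1-\tfrac{50}3=0 .$$
Hence $z_1=-\frac23$ and $z_2=\frac{41}{24}$, and $\nu_c=\mu_cr$ satisfies (2).

For the marginal roll, $M(0)=0$ and $\alpha=4+O(\theta)$, and (26) gives the wavenumber stated in (iv). The function $H$ vanishes at $L\sim r\theta/6$. At this value of $L$, the roots of $P$ are $-c_2$ and $\pm i\omega$, with $\omega^2=LM/c_2$. Here $M\sim16r^2\ell$ and $c_2\sim2r$, so $\omega^2\sim\frac29r^{5/2}$. This proves (iv).

Finally, the left-hand window contributes one stable interval for $\nu_c<\nu\le\mu_*r$, and the central window contributes a second for $\nu_1<\nu\le\mu_*r$. Together with Section V A, this completes the proof of the Theorem. ∎

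## VI. Discussion and conclusions

We have determined the stability of every roll of (1) near onset, uniformly as the damping tends to zero. In particular, the last stable rolls lie beside the left-hand marginal curve, as Cox and Matthews [5] predicted. At $\nu=0$ we obtain a proof of the instability found by Tribelsky and Velarde [2].

The critical damping is strictly less than $2r$, for the following reason. In the left-hand corner the amplitude relaxation rate $\gamma$ is of order $r^{3/2}$, so it drops out of the leading-order equations of [5]. Those equations make the longest waves the most dangerous. However, (15) shows that any $\gamma>0$ protects sufficiently long waves from the oscillatory instability. The critical mode moves to $p\sim r^{5/8}/\sqrt6$, and the threshold shifts by a relative amount proportional to $(\gamma/\nu)^{1/2}$. The same mechanism produces the $r^{7/8}$ term in (4).

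Formula (2) also suggests why the shift was not apparent in the computations of [5]. At $r=0.01$ its two corrections to $\nu_c/r$ are about $-0.21$ and $+0.17$, and they nearly cancel. The resulting value, $\nu_c\approx0.0196$, agrees with the reported $\nu\approx0.02$. This comparison is only indicative, because we have not estimated $r_0$. Indeed, by Lemma 2, the finite-wavelength instability seen in [5] at $\epsilon=0.1$ and $0.05$ disappears for small enough $r$ and $\nu$.

Several questions are not addressed here. Lemma 1 does not cover modulated steady states with periods much longer than $r^{-1/4}$. We have not treated nonlinear stability on the whole line. For $\nu=0$, the range between $r_0$ and the interval covered by [9] is still without a proof.
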